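\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\da}{\partial_{\alpha}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Dt}{\mathbf{D}_t}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

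\title{A short proof of structural stability\\ for splash singularities of water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stability inequality of Castro, C\'ordoba, Fefferman, Gancedo and G\'omez-Serrano, which compares an exact water wave with an approximate one in coordinates adapted to a splash. We write the equations as a symmetric system whose coefficients and remainders are Lipschitz functions of the unknowns. The inequality then follows from one energy identity. The bound is linear in the energy and requires one derivative less of the error in the equation for the curve.
\end{abstract}

\section{Introduction}

A two-dimensional water wave is the motion of an ideal irrotational fluid, subject to gravity, below a free boundary on which the pressure is constant. The Cauchy problem is locally well posed when the boundary does not touch itself \cite{Wu97}. A periodic wave that starts as a graph can turn over \cite{turning}, and a wave that has already turned over can touch itself at a point, forming a splash \cite{splash}. Castro, C\'ordoba, Fefferman, Gancedo and G\'omez-Serrano conjectured in \cite{stability} that a single solution can do both, and proposed to find it near a numerical one. The analytic part of their programme is a stability inequality, announced in \cite{announcement} and proved in \cite[Theorem 1.2]{stability}. Our purpose is to give a simpler proof of that inequality. We do not address the conjecture itself.

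We identify $\R^2$ with $\C$, so that $p\cdot q=\re(\bar pq)$ and $p^\perp=ip$, and we write $\mean{h}$ for the mean of $h$ over $\T=\R/2\pi\mathbb Z$. Following \cite{splash}, we work after applying the conformal map $P(w)=(\tan(w/2))^{1/2}$, which opens a splash into a simple closed curve $z(\al,t)$, $\al\in\T$. The map enters the equations through
\[
Q^2(z)=\frac{|1+z^4|^2}{16|z|^2},\qquad P_2^{-1}(z)=\log\Big|\frac{i+z^2}{i-z^2}\Big|.
\]
We only use that these functions are smooth, with $Q^2>0$, away from $q^0=0$ and the fourth roots $q^1,\dots,q^4$ of $-1$. For a real vorticity amplitude $\om$ and a vector field $h$ along the curve, put
\begin{align*}
BR(z,\om)(\al)&=\frac1{2\pi}PV\!\int_\T\frac{(z(\al)-z(\beta))^\perp}{|z(\al)-z(\beta)|^2}\,\om(\beta)\,d\beta,\\
\tau_z[h](\al)&=\int_{-\pi}^\al\Big(\Big\langle\frac{h_\beta\cdot z_\beta}{|z_\beta|^2}\Big\rangle-\frac{h_\beta\cdot z_\beta}{|z_\beta|^2}\Big)d\beta .
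\end{align*}
The water wave equations are
\begin{equation}\label{exact}
z_t=Q^2BR+cz_\al,\qquad \om_t+2BR_t\cdot z_\al=\Gamma(z,\om,c),\qquad c=\tau_z[Q^2BR],
\end{equation}
where $Q=Q(z)$, $BR=BR(z,\om)$ and
\[
\Gamma(z,\om,c)=-(Q^2)_\al|BR|^2+2c\,BR_\al\cdot z_\al+(c\om)_\al-\Big(\frac{Q^2\om^2}{4|z_\al|^2}\Big)_\al-2\big(P_2^{-1}(z)\big)_\al .
\]
An approximate solution, with errors $f$ and $g$, is a pair $(x,\gamma)$ such that
\begin{equation}\label{approx}
\left\{
\begin{aligned}
&x_t=Q^2(x)BR(x,\gamma)+(b_s+b_e)x_\al+f,\\
&\gamma_t+2BR_t(x,\gamma)\cdot x_\al=\Gamma(x,\gamma,b_s+b_e)+g,\\
&b_s=\tau_x[Q^2(x)BR(x,\gamma)],\qquad b_e=\tau_x[f].
\end{aligned}\right.
\end{equation}
To these solutions we attach the functions
\[
\vp=\frac{Q^2(z)\om}{2|z_\al|}-c|z_\al|,\qquad \psi=\frac{Q^2(x)\gamma}{2|x_\al|}-b_s|x_\al|,
\]
and the Rayleigh--Taylor function
\begin{equation}\label{RT}
\sigma_z=\Big(u_t+\frac{\vp}{|z_\al|}u_\al+Q|u|^2\nabla Q(z)+\nabla P_2^{-1}(z)\Big)\cdot z_\al^\perp,
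\qquad u=BR+\frac{\om}{2|z_\al|^2}z_\al .
\end{equation}
Substituting $u$ gives the longer formula for $\sigma_z$ used in \cite{stability}. The geometry of a curve is measured by
\[
\|F(z)\|_{L^\infty}=\sup_{\al,\ 0<|\beta|\le\pi}\frac{|\beta|}{|z(\al)-z(\al-\beta)|},\qquad
\kappa(z)=\sum_{l=0}^4\frac1{\min_\al|z(\al)-q^l|}.
\]

We work on an interval $[0,t_*]$ in the following setting, which is left partly implicit in \cite{stability}.
\begin{itemize}
\item[(H1)] The curves $z$ and $x$ run clockwise, satisfy the arc-chord condition and avoid the points $q^l$. Their speeds $|z_\al|$ and $|x_\al|$ depend only on $t$, and $\sigma_z>0$.
\item[(H2)] The means $\mean{\om}$ and $\mean{\gamma}$ do not depend on $t$.
\item[(H3)] The functions $(z,\om,\vp)$, $(x,\gamma,\psi)$ and $(f,g)$ are continuous in $t$ with values in $H^4\times H^2\times H^{7/2}$, $H^{11/2}\times H^{7/2}\times H^{9/2}$ and $H^{9/2}\times H^{7/2}$, respectively. The equations hold with $(z,\om),(x,\gamma)\in C^1([0,t_*];H^3\times H^2)$.
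\end{itemize}
The orientation is that of \cite{splash}: the water is inside and $z_\al^\perp$ points to the vacuum. The tangential velocities are chosen to preserve constant speed. A normalization such as (H2) is needed because, on a closed curve, \eqref{exact} determines $\om_t$ only once its mean is prescribed (see Section \ref{sec:inverse}). The usual choice is $\mean{\om}=0$ \cite[Section 2]{CCG}.

\begin{theorem}\label{main}
Assume \eqref{exact}, \eqref{approx} and (H1)--(H3). Let $D=z-x$, $d=\om-\gamma$, $\Dcal=\vp-\psi$, and
\begin{align*}
E(t)&=\|D\|_{H^3}^2+\int_\T\frac{Q^2\sigma_z}{|z_\al|^2}|\da^4D|^2d\al+\|d\|_{H^2}^2+\|\Dcal\|_{H^{7/2}}^2,\\
\mathcal E(t)&=\|z\|_{H^3}^2+\int_\T\frac{Q^2\sigma_z}{|z_\al|^2}|\da^4z|^2d\al+\|F(z)\|_{L^\infty}^2+\|\om\|_{H^2}^2+\|\vp\|_{H^{7/2}}^2+\frac{|z_\al|^2}{\min_\al Q^2\sigma_z}+\kappa(z),\\
M(t)&=\mathcal E(t)+\|x\|_{H^{11/2}}+\|\gamma\|_{H^{7/2}}+\|\psi\|_{H^{9/2}}+\|F(x)\|_{L^\infty}+\kappa(x).
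\end{align*}
Then $E$ is Lipschitz and, at every time at which it is differentiable,
\begin{equation}\label{goal}
\Big|\frac{d}{dt}E(t)\Big|\le\mathcal C(M(t))\,E(t)+\ep(t)^2,\qquad \ep=\|f\|_{H^{9/2}}+\|g\|_{H^{7/2}},
\end{equation}
where $\mathcal C$ is a universal continuous increasing function.
\end{theorem}

Here $\|h\|_{H^{7/2}}^2=\|h\|_{L^2}^2+\|\Lambda^{1/2}\da^3h\|_{L^2}^2$, where $\Lambda=H\da$ and $H$ is the Hilbert transform, with symbol $-i\operatorname{sgn}k$. Remark \ref{variants} covers the other usual conventions.

\begin{remark}
The inequality stated in \cite{stability} is $|E'|\le\mathcal C(t)(E+E^k)+c\delta$, where $\delta=\ep_1^k+\ep_1^2$ and $\ep_1=\|f\|_{H^{11/2}}+\|g\|_{H^{7/2}}$. It follows from \eqref{goal} for every $k$, with $c=1$. The quantity $\kappa(x)$ is not displayed among the arguments of $\mathcal C(t)$ in \cite{stability}, but the proof there depends on it too, through the bounds for $Q$, $P_2^{-1}$ and their derivatives along $x$. It can be dropped whenever $\|D\|_{L^\infty}\le1/(2\mathcal E)$, since then $\kappa(x)\le2\kappa(z)$. This is the regime in which the theorem is meant to be applied.
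\end{remark}

The proof in \cite{stability} subtracts the two systems, differentiates, and estimates the resulting singular integrals one at a time. It also draws on the local existence proof in \cite{splash}. We subtract only at the end. We first show that $z_\al$ and $\vp$ satisfy a symmetric system (Proposition \ref{system}) whose coefficients and remainders are smooth functions of the unknowns. The mean value theorem then bounds all their differences, and the chain rule gives both the bound for $\partial_t\sigma_z$ and the effect of $f$ and $g$. No estimate from \cite{stability} or \cite{splash} is used.

Several ingredients are known. The variable $\vp$ comes from Beale, Hou and Lowengrub \cite{BHL} and Ambrose and Masmoudi \cite{AM}, and the energy from C\'ordoba, C\'ordoba and Gancedo \cite{CCG}. The formula for the Rayleigh--Taylor function in Lemma \ref{euler} adapts one of Wu \cite{Wu97,Wu09}. The closest work to our Section \ref{sec:system} is that of Shao and Shih \cite{SS}. For one solution and $Q=1$, they derive the system of \cite{AM} from the real and imaginary parts of $z_{t\al}/z_\al$ in Lagrangian variables, and we follow the same idea. Smooth dependence of layer potentials on the boundary is known in Schauder spaces \cite{LR}; we prove the Sobolev version that we need. Our contribution is to carry out this derivation with the factor $Q$, at the regularity of $\mathcal E$, in a form from which stability follows directly.

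Section 2 contains the bounds for singular integrals, Section 3 the symmetric system, and Section 4 the proof of Theorem \ref{main}.

\section{Bounds for the singular integrals}

\subsection{Regular maps}

From now on $\|\cdot\|_s$ is the norm of $H^s=H^s(\T)$. For $s>3/2$ let $\Oc^s$ be the open subset of $H^{s+1}$ consisting of the clockwise closed curves with
\[
|z|_s=\|z\|_{s+1}+\|F(z)\|_{L^\infty}+\kappa(z)<\infty .
\]
Note that $|z_\al|\ge1/\|F(z)\|_{L^\infty}$. If $Y$ is a real Banach space, possibly trivial, we call a subset of $\Oc^s\times Y$ \emph{bounded} when $|z|_s+\|y\|_Y$ is bounded on it.

\begin{definition}
A map from $\Oc^s\times Y$ to a Banach space is \emph{regular} if it is $C^\infty$ and if it and each of its derivatives is bounded on bounded sets.
\end{definition}

\emph{A regular map is Lipschitz on bounded sets.} Indeed, for some $\eta>0$ the $\eta$-neighbourhood of a given bounded set is a bounded subset of $\Oc^s\times Y$. For two points at distance less than $\eta$ we use the mean value theorem, and for other pairs we use the bound on the map itself.

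By the chain rule, regularity is preserved by bounded multilinear operations, by differentiation, and by substituting a regular map for $y$. It is preserved by inversion of operators, provided the inverses are bounded on bounded sets. Finally, let $\Ac$ be regular with values in $H^r(\T^j)$, $r>j/2$, and let $\Theta$ be a smooth function. Then $\Theta\circ\Ac$ is regular if, on each bounded set, the functions $\Ac$ take values in a fixed compact subset of the domain of $\Theta$. This follows from the algebra property of $H^r(\T^j)$ and Moser's composition estimate \cite[Chapter 13]{Taylor}. For example, $Q^{\pm2}(z)$, $P_2^{-1}(z)$, $1/z_\al$ and $|z_\al|$ are regular from $\Oc^s$ to $H^s$, and the first two even to $H^{s+1}$.

\subsection{Commutators and the Cauchy integral}

\begin{lemma}
Let $S_\nu=e^{\nu\da^2}$. Uniformly in $\nu>0$,
\begin{align}
\|[H,m]h\|_p&\le C\|m\|_{p+r}\|h\|_{1-r},&& p,r\ge0,\label{commH}\\
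\|[S_\nu\da^j,m]h\|_r&\le C\|m\|_3\|h\|_{j+r-1},&&(j,r)=(3,0)\text{ or }(2,\tfrac12).\label{commS}
\end{align}
\end{lemma}

\begin{proof}
For a multiplier with symbol $\theta$, the $k$-th Fourier coefficient of the commutator is $\sum_l(\theta(k)-\theta(l))\hat m(k-l)\hat h(l)$. In the case of $H$ only terms with $|k|,|l|\le|k-l|$ survive, and for them
\[
(1+|k|)^p\le(1+|k-l|)^{p+r}(1+|l|)^{-r}.
\]
For $\theta(k)=(ik)^je^{-\nu k^2}$ we have $|\theta'(k)|\le C|k|^{j-1}$, and hence
\[
(1+|k|)^r|\theta(k)-\theta(l)|\le C(1+|k-l|)^3+C(1+|k-l|)(1+|l|)^{j+r-1}.
\]
Both claims follow from $\ell^2*\ell^1\subset\ell^2$ and the inequality $\|\hat h\|_{\ell^1}\le C\|h\|_1$.
\end{proof}

For $z\in\Oc^s$ define
\[
\Hc h(\al)=\frac1{\pi i}PV\!\int_\T\frac{h(\beta)z_\beta(\beta)}{z(\al)-z(\beta)}\,d\beta,\qquad \partial_z=\frac1{z_\al}\da .
\]
We use the Plemelj formulas \cite{Musk}: for $h\in H^1$, the functions $\frac12(\Hc+I)h$ and $\frac12(\Hc-I)h$ are the continuous boundary values of holomorphic functions inside and outside the curve, respectively, and the second function vanishes at infinity. In particular $\Hc^2=I$ and $\mean{z_\al(I+\Hc)h}=0$. For $h\in H^2$ we also have the standard identities \cite{Wu09}
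\begin{equation}\label{variation}
\partial_z\Hc h=\Hc\partial_zh,\qquad \Hc'[\zeta]h=[\zeta,\Hc]\partial_zh,
\end{equation}
where $\Hc'[\zeta]$ is the derivative with respect to $z$ in the direction $\zeta$. Both are integrations by parts. For the second, the derivative of $z_\beta/(z(\al)-z(\beta))$ is $-\partial_\beta\frac{\zeta(\al)-\zeta(\beta)}{z(\al)-z(\beta)}$.

In this notation, for real $\om$ and $h$,
\begin{equation}\label{BRH}
\overline{BR}=\tfrac12\Hc\frac{\om}{z_\al},\qquad \bar u=\tfrac12(I+\Hc)\frac{\om}{z_\al},\qquad
Th:=2BR(z,h)\cdot z_\al=\re\Big(z_\al\Hc\frac h{z_\al}\Big).
\end{equation}

\begin{lemma}\label{cauchy}
Let $s>3/2$. The operators $K=\Hc+iH$, $[\Hc,m]$ and $T$ are regular functions of $(z,m)\in\Oc^s\times H^s$ with values in $\Lc(H^1,H^s)$. Consequently $\Hc$ is regular with values in $\Lc(H^r)$ for $1\le r\le s$.
\end{lemma}

\begin{proof}
Consider the divided difference
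\[
G(\al,\beta)=\frac{z(\al)-z(\beta)}{e^{i\al}-e^{i\beta}} .
\]
If $z=e^{in\al}$, then $G$ is a sum of $|n|$ terms $\pm e^{ij\al+ik\beta}$ with $j+k=n-1$ and $|j|,|k|\le|n|$. Therefore the linear map $z\mapsto G$ is bounded from $H^{s+1}$ to $H^{s+1/2}(\T^2)$. Since $|G|\ge1/\|F(z)\|_{L^\infty}$ and $s-\frac12>1$, the quotients $G_\al/G$ and $G_\beta/G$ are regular with values in $H^{s-1/2}(\T^2)$. Now
\[
\frac{z_\beta(\beta)}{z(\al)-z(\beta)}=\frac12\cot\frac{\al-\beta}2-\frac i2-\frac{G_\beta}G,
\qquad \da\frac{G_\beta}G=\partial_\beta\frac{G_\al}G,
\]
and so
\[
Kh=-\mean{h}+\frac i\pi\int_\T\frac{G_\beta}G\,h\,d\beta,\qquad
\da Kh=-\frac i\pi\int_\T\frac{G_\al}G\,h_\beta\,d\beta .
\]
By Cauchy--Schwarz, a kernel in $H^r(\T^2)$, $r\ge0$, maps $L^2$ to $H^r$. This proves the claim for $K$. The other claims follow from \eqref{commH} with $r=0$ and the identities
\[
[\Hc,m]=-i[H,m]+Km-mK,\qquad Th=\re\big(Kh+z_\al[\Hc,1/z_\al]h\big).\qedhere
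\]
\end{proof}

\subsection{Inverting the operators $I\pm T$}\label{sec:inverse}

The identity $\mean{z_\al(I+\Hc)(h/z_\al)}=0$ gives $\mean{Th}=-\mean{h}$. Thus $I+T$ is not onto, and since $T$ is compact on $H^1$, it has a kernel. We replace it by
\[
Jh=(I+T)h+\mean{h}.
\]

\begin{lemma}\label{inverse}
For $s>3/2$ and $1\le r\le s$, the operators $J^{-1}$ and $(I-T)^{-1}$ exist and are regular from $\Oc^s$ to $\Lc(H^r)$.
\end{lemma}

\begin{proof}
Injectivity is proved by the classical argument of potential theory. Let $h\in H^1$ satisfy $Jh=0$ or $(I-T)h=0$. Taking means gives $\mean{h}=0$. So $h=\eta_\al$ with $\eta$ real and periodic, and $(T\pm I)h=0$ for one of the two signs. The functions $\Phi_\pm=\frac12(\Hc\pm I)\eta$ satisfy
\[
2\da\re\Phi_\pm=(T\pm I)h,\qquad \Phi_+-\Phi_-=\eta .
\]
Hence one of them has constant real part, and is constant by the maximum principle. The other has the same imaginary part on the curve, so it is constant too. Thus $h=0$.

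By the Fredholm alternative both operators are invertible on $H^1$. Choose $3/2<s'<s$. A bounded subset of $\Oc^s$ is relatively compact in $\Oc^{s'}$, where the inverses depend continuously on $z$. They are therefore uniformly bounded on $H^1$. The bounds on $H^r$ follow from $h=(I-T)h+Th=Jh-Th-\mean{h}$ and Lemma \ref{cauchy}.
\end{proof}

This compactness argument is the only step of the paper that does not give an explicit constant. For explicit bounds on such inverses see \cite{CCG} and \cite[Section 2.3]{stability}.

\section{Writing the equations as a symmetric system}\label{sec:system}

\subsection{The vector field}

A \emph{state} is a pair $U=(z,\om)$ in $X^s=\Oc^s\times H^s$, $s\ge2$. There is no time variable in this section. We regard $BR$, $u$ and $c$ as functions of the state, and likewise
\begin{gather*}
L=\mean{|z_\al|},\qquad n=\frac{iz_\al}L,\qquad \mu=\frac{Q^2\om}{2|z_\al|^2},\qquad v=\mu-c,\qquad \vp=Lv,\\
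V=Q^2u,\qquad W=\partial_zV,\qquad w=\partial_z\bar u,\qquad N=\tfrac12|u|^2\nabla Q^2(z)+\nabla P_2^{-1}(z).
\end{gather*}
When $z$ has constant speed, $\vp$ is the function defined in the introduction. By the definition of $c$,
\begin{equation}\label{calpha}
c_\al=\lambda-\frac{(Q^2BR)_\al\cdot z_\al}{|z_\al|^2},\qquad\text{where }\lambda=\Big\langle\frac{(Q^2BR)_\al\cdot z_\al}{|z_\al|^2}\Big\rangle .
\end{equation}

\begin{lemma}\label{list}
Let $s\ge2$. On $X^s$, the scalars $L,\lambda$ are regular, the functions $BR,u,V,N,n,c,v,\vp$ are regular with values in $H^s$, and $w,W$ are regular with values in $H^{s-1}$. Moreover,
\begin{equation}\label{recover}
\om=\frac{2|z_\al|^2}{Q^2}\Big(\frac\vp L+c\Big),
\end{equation}
and the right-hand side is a regular map of $(z,\om,\vp)\in\Oc^s\times H^{s-1}\times H^s$ into $H^s$.
\end{lemma}

\begin{proof}
We have
\[
(Q^2BR)_\al\cdot z_\al=\tfrac12(Q^2T\om)_\al-Q^2BR\cdot z_{\al\al}.
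\]
By Lemma \ref{cauchy} and \eqref{BRH}, this is regular from $\Oc^s\times H^{s-1}$ to $H^{s-1}$. Hence $c$ is regular from $\Oc^s\times H^{s-1}$ to $H^s$. The rest is immediate from \eqref{BRH} and the definitions.
\end{proof}

Let $BR'[\zeta]$ be the derivative of $BR$ with respect to $z$ in the direction $\zeta$. Define $\Fc(U)=(\dot z,\dot\om)$ by
\begin{equation}\label{field}
\dot z=Q^2BR+cz_\al=V-vz_\al,\qquad J\dot\om=\Gamma(z,\om,c)-2BR'[\dot z]\cdot z_\al .
\end{equation}
Then \emph{$\Fc$ is regular from $X^3$ to $H^3\times H^2$}: use Lemma \ref{list} with $s=3$ for $\dot z$ and $\Gamma$, with $s=2$ for $BR'$, and then Lemma \ref{inverse}. Under (H2), the system \eqref{exact} says that $U_t=\Fc(U)$.

If $\Ac$ is regular on $X^2$, we write $\dot\Ac=\Ac'(U)\Fc(U)$. This is regular on $X^3$, with values in the same space as $\Ac$. The dot obeys the chain rule and commutes with $\da$. The material derivative is
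\[
\Dt\Ac=\dot\Ac+v\,\da\Ac .
\]
From \eqref{field} we get
\begin{equation}\label{kinematics}
\Dt z=V,\qquad \Dt\da=\da\Dt-v_\al\da,\qquad \Dt z_\al=(W-v_\al)z_\al .
\end{equation}
Since $V=Q^2BR+\mu z_\al$, formula \eqref{calpha} gives
\begin{equation}\label{ReWgeneral}
\re W=\lambda+v_\al+\mu\,(\log|z_\al|)_\al .
\end{equation}

\emph{For the rest of this section, all identities are evaluated at a state $U\in X^3$ of constant speed.} At such a state the last term of \eqref{ReWgeneral} vanishes, and \eqref{kinematics} shows that the dot derivative of $\log|z_\al|$ is the constant $\lambda$. So the dot derivative of that last term vanishes as well, and
\begin{equation}\label{ReW}
\re W=\lambda+v_\al,\qquad \re\Dt W=\dot\lambda+\Dt v_\al,\qquad \dot L=\lambda L .
\end{equation}

\subsection{The Rayleigh--Taylor function}

\begin{lemma}\label{euler}
There is a real-valued map $a$, regular from $X^s$ to $H^s$ for every $s\ge2$, such that at states of constant speed in $X^3$
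\begin{equation}\label{Euler}
Q^2(\Dt u+N)=iaz_\al .
\end{equation}
In particular, $a=Q^2\sigma_z/|z_\al|^2$ along a solution of \eqref{exact}.
\end{lemma}

\begin{proof}
Put $\Pi=\Dt u+N$. We first show that $\Pi\cdot z_\al=0$. Since $u=BR+\om/(2\bar z_\al)$ and $\re(\Dt z_\al/z_\al)=\lambda$,
\[
2\Dt u\cdot z_\al=\dot\om+2(BR)^{\displaystyle\cdot}\cdot z_\al+v(\om_\al+2BR_\al\cdot z_\al)-\lambda\om .
\]
By \eqref{field}, the first two terms add up to $\Gamma-\mean{\dot\om}$. Using $c+v=\mu$ and then \eqref{calpha}, we obtain
\begin{align*}
2\Dt u\cdot z_\al+2(P_2^{-1})_\al+\mean{\dot\om}
&=-(Q^2)_\al|BR|^2+\mu(\om_\al+2BR_\al\cdot z_\al)+(c_\al-\lambda)\om-\frac{(Q^2\om^2)_\al}{4L^2}\\
&=-(Q^2)_\al\Big(|BR|^2+\frac\om{L^2}BR\cdot z_\al+\frac{\om^2}{4L^2}\Big)=-(Q^2)_\al|u|^2 .
\end{align*}
Thus $\Pi\cdot z_\al$ is the constant $-\frac12\mean{\dot\om}$. On the other hand, \eqref{kinematics} gives
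\[
(u\cdot z_\al)^{\displaystyle\cdot}+(v\,u\cdot z_\al)_\al=\Dt u\cdot z_\al+u\cdot V_\al=\Pi\cdot z_\al+\big(\tfrac12Q^2|u|^2-P_2^{-1}\big)_\al .
\]
The function $u\cdot z_\al=\frac12(I+T)\om$ has mean zero at every state, so taking means shows that the constant is zero.

We can therefore write $\bar\Pi=-i\sigma/z_\al$, where $\sigma=\Pi\cdot z_\al^\perp\in H^2$. By \eqref{BRH} and \eqref{variation}, $\Hc\bar u=\bar u$ and $\Hc w=w$. Differentiating the first identity by means of \eqref{variation} gives
\[
(I-\Hc)\dot{\bar u}=[\dot z,\Hc]w=(I-\Hc)(\dot zw).
\]
Since $v\bar u_\al=vz_\al w$ and $\dot z+vz_\al=V$, it follows that $(I-\Hc)\Dt\bar u=(I-\Hc)(Vw)=[V,\Hc]w$. Taking the real part of $iz_\al(I-\Hc)\bar\Pi$, we find
\begin{equation}\label{sigma}
(I-T)\sigma=\re\Big(iz_\al\big([V,\Hc]w+(I-\Hc)\bar N\big)\Big).
\end{equation}
By Lemmas \ref{cauchy} and \ref{list}, the right-hand side is regular from $X^s$ to $H^s$ for every $s\ge2$. At an arbitrary state, define $\sigma$ by \eqref{sigma} and put $a=Q^2\sigma/L^2$. Lemma \ref{inverse} shows that $a$ is regular. The last assertion is the definition \eqref{RT}.
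\end{proof}

\subsection{The equations for $z_\al$ and $\vp_\al$}

\begin{proposition}\label{system}
There are regular maps $R_1:X^3\to H^3$ and $R_2:X^3\times H^{7/2}\to H^{5/2}$ such that, at every state $U\in X^3$ of constant speed with $\vp\in H^{7/2}$,
\begin{align}
\dot z_\al+vz_{\al\al}&=n\,\Lambda\vp+R_1(U),\label{eqz}\\
\dot\vp_\al+v\vp_{\al\al}&=-a\,n\cdot z_{\al\al}+R_2(U,\vp).\label{eqphi}
\end{align}
\end{proposition}

\begin{proof}
The first equation expresses that $\overline W$ is holomorphic up to a smoother term. We have
\[
\overline W=mw+h,\qquad m=Q^2z_\al/\bar z_\al,\qquad h=(Q^2)_\al\bar u/\bar z_\al ,
\]
and $m,h$ are regular from $X^3$ to $H^3$. The identity $\Hc w=w$ reads $(I+iH)w=Kw$. Therefore
\[
(I+iH)\overline W=mKw+i[H,m]w+(I+iH)h .
\]
The right-hand side is regular from $X^3$ to $H^3$, by Lemma \ref{cauchy} and \eqref{commH}. By \eqref{ReW}, the imaginary part of the left-hand side is $H\re W-\im W=\Lambda v-\im W$. Hence
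\begin{equation}\label{W}
W=\frac{\vp_\al+i\Lambda\vp}L+\rho,
\end{equation}
where $\rho=\lambda-i\im\big((I+iH)\overline W\big)$ is regular from $X^3$ to $H^3$. Substituting this in the last identity of \eqref{kinematics} gives \eqref{eqz}, with $R_1=\rho z_\al$.

The second equation is the derivative of \eqref{Euler} along the curve. Since $V=Q^2u$ and $\Dt z=V$, equation \eqref{Euler} gives
\[
\Dt V=iaz_\al+\Nc(z,V),\qquad \Nc=(\nabla Q^2\cdot V)u-Q^2N .
\]
Because $u=V/Q^2$, here $\Nc$ is a smooth function of two complex variables, evaluated pointwise. By \eqref{kinematics},
\[
\Dt W=\partial_z\Dt V-W^2=ia_\al+ia\frac{z_{\al\al}}{z_\al}+\partial_z\Nc-W^2 .
\]
We take real parts, which removes $ia_\al$, and multiply by $L$. By \eqref{ReW} we have $L\re\Dt W=L\dot\lambda+\Dt\vp_\al-\lambda\vp_\al$, while $L\re(iz_{\al\al}/z_\al)=-n\cdot z_{\al\al}$. This gives \eqref{eqphi} with
\[
R_2=\lambda\vp_\al-L\dot\lambda+L\re\Big(\frac{\Nc'(z,V)(z_\al,z_\al W)}{z_\al}-W^2\Big).
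\]
In this formula we replace $W$ by the right-hand side of \eqref{W}, which is regular from $X^3\times H^{7/2}$ to $H^{5/2}$. As $H^{5/2}$ is an algebra, $R_2$ is regular.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $U=(z,\om)$ and $\widetilde U=(x,\gamma)$. A tilde marks a function of the state evaluated at $\widetilde U$; in particular $\tilde c=b_s$ and $\tilde\vp=\psi$. We write $C$ for any constant that depends only on an upper bound for $M(t)$.

The definition of $\mathcal E$ gives $a\ge1/\mathcal E$. Hence $\|z\|_4\le C$ and $\|D\|_4\le CE^{1/2}$. We apply \eqref{recover} with $s=3$ to both states, and with $s=9/2$ to $\widetilde U$. Since regular maps are bounded and Lipschitz on bounded sets,
\begin{equation}\label{sizes}
\|\om\|_3+\|\gamma\|_{9/2}\le C,\qquad \|D\|_4+\|d\|_3+\|\Dcal\|_{7/2}\le CE^{1/2}.
\end{equation}
Consequently \emph{every regular function on $X^3$, or on $X^3\times H^{7/2}$, is bounded by $C$ at the two solutions, and its two values differ by at most $CE^{1/2}$.}

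\subsection{Bounds for the errors}

Write $\widetilde U_t=\Fc(\widetilde U)+e$, with $e=(e_1,e_2)$. Comparing \eqref{approx} with \eqref{field} and using (H2), we find
\begin{equation}\label{errors}
e_1=f+b_ex_\al,\qquad
\widetilde Je_2=g+(b_e\gamma)_\al+2\big(b_e\widetilde{BR}_\al-\widetilde{BR}{}'[e_1]\big)\cdot x_\al .
\end{equation}
The definition of $b_e$ gives $\|b_e\|_{9/2}\le C\ep$, so $\|e_1\|_{9/2}\le C\ep$. By \eqref{sizes}, $\widetilde U$ lies in a bounded subset of $X^{9/2}$. Lemma \ref{list} with $s=9/2$ and $s=7/2$ then bounds the right-hand side of the second equation by $C\ep$ in $H^{7/2}$, and Lemma \ref{inverse} gives $\|e_2\|_{7/2}\le C\ep$. By the chain rule,
\[
\psi_t=\dot\vp(\widetilde U)+e_3,\qquad e_3=\vp'(\widetilde U)e .
\]
Since $\vp$ is regular from $X^{7/2}$ to $H^{7/2}$, we conclude that
\begin{equation}\label{errorbound}
\|e_1\|_{9/2}+\|e_2\|_{7/2}+\|e_3\|_{7/2}\le C\ep .
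\end{equation}

\subsection{The differences at low order}

The maps $\Fc$ and $\dot\vp$ are regular from $X^3$ to $H^3\times H^2$ and to $H^2$, respectively. Together with \eqref{errorbound} this gives
\[
\|\partial_tD\|_3+\|\partial_td\|_2+\|\partial_t\Dcal\|_2\le C(E^{1/2}+\ep),
\]
and therefore
\begin{equation}\label{low}
\Big|\frac d{dt}\big(\|D\|_3^2+\|d\|_2^2+\|\Dcal\|_0^2\big)\Big|\le CE^{1/2}(E^{1/2}+\ep).
\end{equation}
Moreover, $a$ is regular on $X^2$, so $a_t=\dot a(U)$ and $\|a_t\|_2\le C$.

\subsection{The differences at top order}

We subtract the identities of Proposition \ref{system} at $\widetilde U$ from those at $U$:
\begin{equation}\label{difference}
\partial_tD_\al+vD_{\al\al}-n\Lambda\Dcal=\rho_1,\qquad
\partial_t\Dcal_\al+v\Dcal_{\al\al}+a\,n\cdot D_{\al\al}=\rho_2,
\end{equation}
where
\begin{align*}
\rho_1&=R_1-\widetilde R_1-(v-\tilde v)x_{\al\al}+(n-\tilde n)\Lambda\psi-\da e_1,\\
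\rho_2&=R_2-\widetilde R_2-(v-\tilde v)\psi_{\al\al}-(an-\tilde a\tilde n)\cdot x_{\al\al}-\da e_3 .
\end{align*}
The coefficients $v,n,a$ are regular from $X^3$ to $H^3$, and $\|x\|_5+\|\psi\|_{9/2}\le C$. Hence
\[
\|\rho_1\|_3+\|\rho_2\|_{5/2}\le C(E^{1/2}+\ep).
\]

Put $A=S_\nu\da^4D$ and $B=S_\nu\da^3\Dcal$. These functions are smooth in $\al$ and $C^1$ in $t$, and $\|A\|_0+\|B\|_{1/2}\le CE^{1/2}$. Apply $S_\nu\da^3$ to the first equation in \eqref{difference} and $S_\nu\da^2$ to the second. By \eqref{commS} and \eqref{sizes},
\begin{equation}\label{AB}
A_t+vA_\al-n\Lambda B=r_1,\qquad B_t+vB_\al+a\,n\cdot A=r_2,
\end{equation}
with $\|r_1\|_0+\|r_2\|_{1/2}\le C(E^{1/2}+\ep)$ uniformly in $\nu$.

Now multiply the first equation by $2aA$ and the second by $2\Lambda B$, add, and integrate. The terms $\pm2\int a\,(n\cdot A)\Lambda B$ cancel. As $H$ is antisymmetric, $-2\int vB_\al HB_\al=\int B_\al[H,v]B_\al$. We are left with
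\[
\frac d{dt}\int_\T\big(a|A|^2+B\Lambda B\big)
=\int_\T\big(a_t+(av)_\al\big)|A|^2+\int_\T B_\al[H,v]B_\al+2\int_\T\big(aA\cdot r_1+r_2\Lambda B\big).
\]
The first integral on the right is at most $CE$ in absolute value. By \eqref{commH} with $p=1$ and $r=2$, the second is at most $C\|v\|_3\|B_\al\|_{-1}^2\le CE$. The third is at most $CE^{1/2}(E^{1/2}+\ep)$.

We integrate in time, let $\nu\to0$ and add \eqref{low}. For $0\le t_1<t_2\le t_*$ this yields
\[
|E(t_2)-E(t_1)|\le\int_{t_1}^{t_2}C\,E^{1/2}(E^{1/2}+\ep)\,dt\le\int_{t_1}^{t_2}\Big(\big(C+\tfrac14C^2\big)E+\ep^2\Big)dt .
\]
We may take $C$ to be a continuous increasing function of $M(t)$. The last integrand is then continuous in $t$, so $E$ is Lipschitz and satisfies \eqref{goal}. \qed

\begin{remark}\label{variants}
The proof allows two variations. First, if $\mean{\gamma}$ depends on $t$, then $g$ is replaced by $g+\mean{\gamma_t}$ in \eqref{errors}, and the theorem holds with $|\mean{\gamma_t}|$ added to $\ep$. Second, the norm of $H^{7/2}$ may be defined by any positive Fourier weight $|k|^7+O(1+k^6)$. Indeed, \eqref{difference} gives $\|\partial_t\Dcal\|_{5/2}\le C(E^{1/2}+\ep)$, and the additional terms in $E'$ are bounded by $C\|\partial_t\Dcal\|_{5/2}\|\Dcal\|_{7/2}$.
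\end{remark}

\end{document}
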